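\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[Logarithmic instability of optimal transport]{Logarithmic stability and instability of optimal transport on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that optimal transport maps for the squared Carnot--Carath\'eodory distance need not depend on the target measure in a H\"older way, with any exponent, even when the source is uniform on a ball. Targets at Wasserstein distance $\delta$ can have maps at distance $|\log\delta|^{-A}$. This happens whenever the distribution satisfies a pointwise Goh--Legendre condition, whatever the metric. Examples include the Engel group, every rank-two structure of dimension at least four, and generic structures of high dimension. We also prove the upper bound $C|\log\delta|^{-1}$ on a class containing all two-generating, medium-fat, and rank-two step-three structures. Within this class there is a dichotomy: stability is H\"older if the Goh--Legendre condition holds nowhere, and logarithmic otherwise. The results answer questions of Han and Zhu.
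\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The stability problem}
Let $(M,\cH,g)$ be a complete connected smooth sub-Riemannian manifold of dimension $n$. Let $d$ be its distance, $c=d^2/2$ the cost, and $\mm$ a measure with smooth positive density. Fix a compactly supported probability measure $\rho$ and a compact set $Y$. For $\mu\in\PP(Y)$ we say that \emph{$T_\mu$ exists} if the optimal plan from $\rho$ to $\mu$ is unique and induced by a map $T_\mu$. The modulus of stability is
\[
 \Omega(\delta)=\sup\bigl\{\|d(T_\mu,T_\nu)\|_{L^2(\rho)}:\
 T_\mu,T_\nu\text{ exist},\ W_1(\mu,\nu)\leq\delta\bigr\}.
\]
It bounds the error in the map when the target is replaced by a sample or a discretization.

\subsection{Background and motivation}
For regular sources, the known bounds on $\Omega$ are powers of $\delta$. Kitagawa--Letrouit--M\'erigot \cite{KLM} proved such a bound on Riemannian manifolds. M\'erigot \cite{Me} obtained the sharp exponent $1/4$ in Euclidean space, and Han--Zhu \cite{HZ} obtained it on Riemannian and fat sub-Riemannian manifolds.

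Han and Zhu also showed that the exponent is at most $\min\{1/4,1/s\}$ in step $s$. In \cite[Section~5.6]{HZ} they ask whether $1/4$ persists in steps three and four, and whether any positive exponent is available on Carnot groups of step greater than two. They also propose an extension to ideal manifolds, those without nonconstant abnormal minimizers. We show that in each of these three settings there may be no positive exponent at all, and we identify the obstruction.

\subsection{Main results}
Let $\cH^j_x$ be the span at $x$ of the brackets of at most $j$ horizontal fields. If $\lambda\in T_x^*M$ annihilates $\cH_x^2$ and $v\in\cH_x$, the bilinear form
\[
 L_{\lambda,v}(w,w')=\lambda([w,[w',v]]),\qquad w,w'\in\cH_x,
\]
is independent of the horizontal extensions of $v,w,w'$.

\begin{definition}
A point $x$ is a \emph{Legendre point} if some form $L_{\lambda,v}$ at $x$ is symmetric, positive semidefinite, and nonzero. The distribution is \emph{weakly fat} if $L_{\lambda,v}\neq0$ whenever $\lambda\ne0$ and $v\neq0$. Equivalently,
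\[
 \cH_x^2+[\cH,[\cH,v]]_x=T_xM\qquad\text{for all }x\in M,\ 0\neq v\in\cH_x.
\]
\end{definition}

Neither notion involves the metric. By the Jacobi identity, symmetry means that $\lambda$ annihilates $[v,\cH^2]$, which is the differentiated Goh condition. Positivity is the generalized Legendre condition. Weakly fat distributions have step at most three. Two-generating and medium-fat distributions are weakly fat and have no Legendre points.

\begin{theorem}[Logarithmic instability]\label{thm:lower}
Let $x_0$ be a Legendre point, in a structure of any step. Suppose that $Y$ is a neighborhood of $x_0$ and that $\rho\geq a_1\mm$ near $x_0$, with $a_1>0$. There is $A<\infty$ with the following properties.
\begin{enumerate}[(i)]
\item For every small $\delta>0$ there are finitely supported $\mu,\nu\in\PP(Y)$ such that $T_\mu,T_\nu$ exist and
\[
 W_1(\mu,\nu)\leq\delta,\qquad
 \|d(T_\mu,T_\nu)\|_{L^1(\rho)}\geq|\log\delta|^{-A}.
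\]
\item Let $K$ be large, and let $\widehat T$ be any estimator based on $K$ independent samples from the target. There is $\mu\in\PP(Y)$ such that $T_\mu$ exists and, with probability at least $1/2$,
\[
 \|d(\widehat T,T_\mu)\|_{L^1(\rho)}\geq(\log K)^{-A}.
\]
\end{enumerate}
\end{theorem}

Since $Y$ is bounded, (i) also excludes H\"older estimates in terms of $W_p$ for every finite $p$.

\begin{theorem}[Stability]\label{thm:upper}
Let $\cH$ be weakly fat and let $\rho\leq a_2\mm$. Then $T_\mu$ exists for every $\mu\in\PP(Y)$, and
\[
 \Omega(\delta)\leq C|\log\delta|^{-1},\qquad 0<\delta\leq1/2.
\]
If there are no Legendre points, then $\Omega(\delta)\leq C\delta^\alpha$ for some $\alpha>0$.
\end{theorem}

The two theorems combine as follows.

\begin{corollary}[Dichotomy]
A weakly fat structure has a H\"older estimate for every bounded source density and every compact $Y$ if and only if it has no Legendre point. If $x_0$ is a Legendre point, $\rho$ is uniform on a ball containing $x_0$, and $Y$ is a neighborhood of $x_0$, then for small $\delta$
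\begin{equation}\label{eq:two-sided}
 |\log\delta|^{-A}\leq\Omega(\delta)\leq C|\log\delta|^{-1}.
\end{equation}
\end{corollary}

\begin{corollary}[Examples]\label{cor:examples}
The following structures have Legendre points, and hence no H\"older estimate for any complete metric:
\begin{enumerate}[(i)]
\item rank-two distributions with $\cH^3_x\neq\cH^2_x$ at some point, including all rank-two distributions with $n\geq4$;
\item Carnot groups having the Engel group as a graded quotient, including all free Carnot groups of step at least three;
\item an open dense set of distributions of rank $k\geq2$, when $n\geq k(k+1)(2k+1)/6$.
\end{enumerate}
Every rank-two distribution of step three is weakly fat. In particular, \eqref{eq:two-sided} holds on all Martinet, Engel, and $(2,3,5)$ structures.
\end{corollary}

Generic structures of rank $k\geq3$ are ideal \cite{CJT}. Thus (iii) gives ideal manifolds without H\"older stability.

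\subsection{Proof strategy}
The mechanism is visible in the Martinet model $\dot w=y^2\dot x/2$. A geodesic near the line $y=0$, with momentum of size $\Lambda^2$ in the $w$ direction, satisfies $\ddot y\approx\Lambda^2y$. In the middle of its journey it has forgotten both endpoint values of $y$, up to an exponentially small error. At any Legendre point we use this to build two target sets at distance $\Lambda^{-A}$. Their potentials agree up to $e^{-\Lambda}$ on a source set of measure $\Lambda^{-A}$. Exponentially many parts of the source can then choose independently between the two sets. The resulting optimal maps are too numerous for their targets to be well separated.

For the upper bound, the second variation shows that large subgradients of the cost are confined to a cone. The potential is therefore $R$-Lipschitz from below outside a set of measure $O(1/R)$. At most of the remaining points, all nearly optimal geodesics share an approximate normal covector. They separate by a factor at most $e^{C\sqrt R}$, and we take $R\approx|\log\delta|^2$. Without Legendre points, $R$ can be kept bounded at each scale.

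\subsection{Comparison with related work}
The use of the duality defect is due to M\'erigot \cite{Me}. The decomposition by transport length and the exclusion of balls in Lemma~\ref{lem:mixed} follow \cite[Section~2.5]{HZ}. Our H\"older estimate covers all two-generating structures, left open in \cite{HZ}, but with a nonoptimal exponent. Letrouit \cite{Le} found Euclidean instability caused by unbounded source densities. In Theorem~\ref{thm:lower} the cause is the geometry.

Section~\ref{sec:geometry} is a quantitative version of the index arguments of Agrachev--Sarychev \cite{AS} and Agrachev--Lee \cite{AL}. Weakly fat distributions without Legendre points are exactly the Legendre-indefinite distributions of Rizzi--Rovelli \cite{RR}, who prove Lipschitz estimates for the distance. Rifford \cite{Ri} used Lipschitz bounds from below to study the minimizing Sard conjecture. Existence of maps was proved for costs that are Lipschitz off the diagonal in \cite{FR}, and for a class of analytic rank-two structures in dimension four in \cite{Ba}. We do not use these existence results.

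Exponentially small terms in the Martinet sphere were found in \cite{ABCK}. Borza--Rizzi \cite{BR} showed that the measure contraction property fails on the Martinet and Engel structures. Under a Sard hypothesis they extended this to classes close to those of Corollary~\ref{cor:examples}. Our final counting argument follows Mandache's proof of instability for the Calder\'on problem \cite{Ma}.

\subsection{Organization of the paper}
Section~\ref{sec:coercivity} deduces Theorem~\ref{thm:upper} from a cone estimate, which is proved in Section~\ref{sec:geometry}. Section~\ref{sec:instability} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:examples}.

\section{Coercivity for optimal transport maps}\label{sec:coercivity}

\subsection{Controls, porous sets, and the duality defect}
All points range over fixed compact sets, on which constants are uniform. Let $D$ bound the distances that occur.

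Embedding $\cH$ isometrically in a trivial bundle gives horizontal fields $X_1,\dots,X_m$ with $|v|^2=\sum_i g(v,X_i)^2$ on $\cH$. Put $X_u=\sum_iu_iX_i$. For $u\in L^2([0,1];\RR^m)$, let $E_y(u)$ be the endpoint of the solution of $\dot\gamma=X_u(\gamma)$, $\gamma(0)=y$. We use the following standard facts \cite{ABB}. The map $E_y$ is weakly continuous and smooth, with derivatives bounded on bounded sets. The distance $d(x,y)$ is the minimum of $\|u\|$ subject to $E_y(u)=x$, and a minimizing control satisfies $|u|=|\dot\gamma|=d(x,y)$ almost everywhere. A covector $p$ at $E_y(u)$ is carried by the flow to a curve $p(t)$ with $p(1)=p$. For every vector field $Z$,
\begin{equation}\label{eq:adjoint}
 \tfrac{\mathrm d}{\mathrm dt}\,p(t)(Z)=p(t)([X_{u(t)},Z]),\qquad
 DE_y(u)^*p=h,\quad h_i(t):=p(t)(X_i).
\end{equation}

From \cite{NSW} we use that $\mm$ is locally doubling and that $\mm(B(x,r))\geq r^Q/C$ for some $Q$. We also use the following estimate, in which $X_J$ denotes a bracket of length $|J|$. If $\cH^3=TM$ and a curve on $[0,1]$ has velocity $\sum_{|J|\leq3}a_JX_J$ with $|a_J|\leq r^{|J|}$, then its endpoints are at distance at most $Cr$. In particular, $d(x,z)\leq C|x-z|^{1/3}$ in charts when $\cH^3=TM$.

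The next lemma is standard.

\begin{lemma}[Porous sets]\label{lem:porous}
Let $t_0>0$ and $0<t_1\leq D$. Suppose that for every $x\in Z$ and $t\in(t_0,t_1]$ there is $z$ with $d(x,z)\leq t$ and $B(z,t/4)\cap Z=\emptyset$. Then $\mm(Z)\leq C(t_0/t_1)^\beta$, where $\beta>0$ depends only on the doubling constant.
\end{lemma}
\begin{proof}
Let $Z_t$ be the open $t$-neighborhood of $Z$. Take a maximal $4t$-separated subset of $Z$ and the corresponding points $z_i$. The balls $B(z_i,t/8)$ are disjoint and lie in $Z_{2t}\setminus Z_{t/8}$, while the balls $B(z_i,7t)$ cover $Z_{2t}$. Doubling gives $\mm(Z_{t/8})\leq(1-1/C)\mm(Z_{2t})$. Iterate this inequality.
\end{proof}

The empty balls will come from the following observation. Let $\gamma$ be a unit-speed minimizer from $x$ to $y$ and let $0<t\leq r\leq d(x,y)$. If $z\in B(\gamma(t),t/4)$, then $d(z,y)\leq d(x,y)-3t/4$, so
\begin{equation}\label{eq:descent}
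 c(z,y)\leq c(x,y)-\tfrac25rt.
\end{equation}

For $\psi\in C(Y)$ put $\phi(x)=\min_{y\in Y}\{c(x,y)-\psi(y)\}$. Define the defect, the near-contact set, and its diameter by
\[
 \Delta=c-\phi-\psi,\qquad Y_\eps(x)=\{y\in Y:\Delta(x,y)\leq\eps\},\qquad
 \Theta_\eps(x)=\operatorname{diam}Y_\eps(x).
\]
The function $\Theta_\eps$ is upper semicontinuous.

\begin{theorem}[Coercivity]\label{thm:coercivity}
Let $\cH$ be weakly fat and $S$ compact. For small $\eps>0$, uniformly in $\psi$,
\[
 \int_S\Theta_\eps^2\dd\mm\leq C|\log\eps|^{-2}.
\]
Without Legendre points, the integral is at most $C\eps^\alpha$ for some $\alpha>0$.
\end{theorem}

By a finite covering we may assume that $S$ lies in one chart, identified with $\RR^n$. Until the end of Section~\ref{sec:geometry}, $\cH$ is weakly fat.

\subsection{Lipschitz bounds from below}
For a unit vector $e\in\RR^n$, let $\Gamma(e,\theta)$ be the convex cone $\{t\xi:t\geq0,\ |\xi-e|\leq\theta\}$. The following estimate is proved in Section~\ref{sec:geometry}.

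\begin{proposition}[Cone estimate]\label{prop:cone}
There are $\theta\in(0,1/4)$ and $\kappa,C>0$ with the following property. For $x$ in a fixed compact neighborhood of $S$ and $y\in Y$ with $\ell=d(x,y)>0$, there is a unit vector $e$ such that
\[
 c(x+\xi,y)\leq c(x,y)+C|\xi|/\ell
 \qquad\text{for }\xi\in\Gamma(e,2\theta),\ |\xi|\leq\kappa\ell^3.
\]
Without Legendre points, this holds for all $\xi$ with $|\xi|\leq\kappa\ell^3$.
\end{proposition}

Given $0<\ell\leq D$ and $R>0$, put $\varrho=\kappa_1\ell^3$, with $\kappa_1$ small and fixed. Define the continuous functions
\begin{align*}
 \phi_\ell(x)&=\min_{y\in Y}\bigl\{\max\{c(x,y),\ell^2/2\}-\psi(y)\bigr\},\\
 \widetilde\phi(x)&=\min_{|z-x|\leq\varrho}\{\phi_\ell(z)+R|z-x|\},
\end{align*}
and the set $G=\{x\in S:\widetilde\phi(x)=\phi_\ell(x)\}$. Note that $\phi_\ell\geq\phi$ and that $\phi_\ell$ is $D$-Lipschitz for $d$.

\begin{lemma}\label{lem:tail}
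There is $C_0\geq1+D$ such that $\mm(S\setminus G)\leq C/(R\ell^2)$ whenever $R\geq C_0/\ell$. Without Legendre points, $G=S$ for these $R$.
\end{lemma}
\begin{proof}
Take a finite $\theta$-net $\{e_j\}$ of the unit sphere and put $\Gamma_j=\Gamma(e_j,\theta)$. For each $x$ near $S$ there is $j$ such that, with $L=C/\ell$,
\begin{equation}\label{eq:phi-cone}
 \phi_\ell(x+\xi)\leq\phi_\ell(x)+L|\xi|,\qquad \xi\in\Gamma_j,\ |\xi|\leq4\varrho.
\end{equation}
Indeed, let $y$ attain the minimum defining $\phi_\ell(x)$. If $d(x,y)\geq\ell/2$, use Proposition~\ref{prop:cone}. Otherwise the truncated cost is constant within Euclidean distance $4\varrho$ of $x$. Without Legendre points, \eqref{eq:phi-cone} holds in all directions, so $G=S$ when $R\geq L$.

In general, fix a closed Euclidean ball $B$ of radius $\varrho$ centered in $S$. Let $F_j$ be the set of points of $2B$ satisfying \eqref{eq:phi-cone} with index $j$. Define on $\RR^n$
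\[
 f_j(z)=\min\Bigl\{\max_{2B}\phi_\ell,\ \inf_{x\in F_j,\ z-x\in\Gamma_j}\bigl(\phi_\ell(x)+L|z-x|\bigr)\Bigr\}.
\]
Then $f_j\geq\phi_\ell$ on $2B$, with equality on $F_j$. Convexity of $\Gamma_j$ gives $f_j(z+\xi)\leq f_j(z)+L|\xi|$ for all $z$ and all $\xi\in\Gamma_j$. The oscillation of $f_j$ is at most $C\ell$, since $2B$ has $d$-diameter at most $C\ell$.

Let $N_j$ be the Borel set of $x\in B$ for which some $z\in F_j$ satisfies $|z-x|\leq\varrho$ and $\phi_\ell(x)-\phi_\ell(z)>R|z-x|$. These sets cover $B\cap S\setminus G$. For such $x,z$ put $t=|z-x|/\theta$. Then $x+te_j-z\in\Gamma_j$, so
\[
 \theta Rt<f_j(x)-f_j(z)\leq f_j(x)-f_j(x+te_j)+2Lt.
\]
On a line parallel to $e_j$, the function $t\mapsto Lt-f_j(x+te_j)$ is nondecreasing. Its increment over a segment of length $C\varrho$ is at most $C\ell$. If $\theta R\geq2L$, it has a difference quotient larger than $\theta R/2$ at each point of $N_j$. By the weak maximal inequality, $N_j$ meets the line in length at most $C\ell/R$. Thus $\mm(N_j)\leq C\varrho^{n-1}\ell/R$. Sum over $j$ and over $C\varrho^{-n}$ balls covering $S$.
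\end{proof}

\subsection{Estimates on annuli}

\begin{lemma}[Comparable lengths]\label{lem:comparable}
Let $R\geq C_0/\ell$ and $0<\eta\leq1$. For $x\in G$ outside a set of measure at most $C\eps(R/\eta)^{n+4}$, any $y,y'\in Y_\eps(x)$ with $d(x,y),d(x,y')\in[2\ell,32\ell]$ satisfy
\begin{equation}\label{eq:comparable}
 d(y,y')^3\leq CR\eta\exp\bigl(C\sqrt{R\ell}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $u,u'$ be minimizing controls from $y,y'$ to $x$, and put $A=DE_y(u)$, $A'=DE_{y'}(u')$. Call $x\in G$ \emph{exceptional} if, for some choice of $y,y',u,u'$, there is no $p$ with
\begin{equation}\label{eq:common}
 |p|\leq R,\qquad \|A^*p-u\|^2+\|A'^*p-u'\|^2\leq\eta^2.
\end{equation}

\textbf{Step 1: Exceptional points are rare.}
Separate $(u,u')$ from the compact convex set $\{(A^*p,A'^*p):|p|\leq R\}$. This gives $v,v'$ of norm at most one with
\begin{equation}\label{eq:separation}
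 \langle u,v\rangle+\langle u',v'\rangle+R|Av+A'v'|\leq-\eta.
\end{equation}
Attach to $x$ a label $(e,a)\in(\RR^n\setminus\{0\})\times\RR$ from a fixed grid, so that
\[
 |Av-e|\leq\eta/(8R),\qquad|\langle u,v\rangle+\eta/2-a|\leq\eta/8.
\]
At most $CR^n\eta^{-n-1}$ labels are needed.

Let $0\leq t\leq t_1:=\kappa_2\eta\ell^3/R$, with $\kappa_2$ small. Since $\|u+tv\|\geq\ell$ and $y\in Y_\eps(x)$,
\[
 \phi_\ell(E_y(u+tv))\leq\tfrac12\|u+tv\|^2-\psi(y)
 \leq\widetilde\phi(x)+\eps+t\langle u,v\rangle+t^2/2.
\]
The same holds for $y',u',v'$. Moreover,
\begin{align*}
 |E_y(u+tv)-(x+te)|&\leq t\eta/(8R)+Ct^2,\\
 |E_{y'}(u'+tv')-(x-te)|&\leq t|Av+A'v'|+t\eta/(8R)+Ct^2,
\end{align*}
and both quantities are at most $\varrho$. The definition of $\widetilde\phi$ and \eqref{eq:separation} now give
\begin{equation}\label{eq:kink}
 \widetilde\phi(x\pm te)\leq\widetilde\phi(x)\pm at-\eta t/8+\eps,\qquad0\leq t\leq t_1.
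\end{equation}
The points of $S$ satisfying \eqref{eq:kink} form a closed set. If $x$ and $x+te$ both belong to it and $0\leq t\leq t_1$, adding two of the inequalities yields $t\leq8\eps/\eta$. By Fubini's theorem this set has measure at most $C\eps/(\eta t_1)$. Summing over the labels and using $R\geq1/\ell$ gives the bound $C\eps(R/\eta)^{n+4}$.

\textbf{Step 2: Separation of geodesics.}
Suppose that \eqref{eq:common} holds. Transport $p$ along the two controls, obtaining $p(t),p'(t)$ and $h,h'$ as in \eqref{eq:adjoint}. The error $\mathsf e=|u-h|+|u'-h'|$ has integral at most $2\eta$. The curves $p(t)/R$ and $p'(t)/R$ solve the cotangent lift of the control system in a fixed compact set. Let $\mathsf b(t)$ be their distance in a Euclidean embedding of $T^*M$, and put $\mathsf a=|h-h'|$. Then $\mathsf a(1)=\mathsf b(1)=0$ and
\[
 |\dot{\mathsf b}|\leq C(\mathsf a+\mathsf b+\mathsf e).
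\]
By \eqref{eq:adjoint}, $\dot h=\mathsf Bu$ and $\dot h'=\mathsf B'u'$. Here $\mathsf B,\mathsf B'$ are skew-symmetric, $|\mathsf B|\leq CR$, and $|\mathsf B-\mathsf B'|\leq CR\mathsf b$. As $\langle h-h',\mathsf B(h-h')\rangle=0$ and $|u'|\leq32\ell$,
\[
 |\dot{\mathsf a}|\leq CR\mathsf e+CR\ell\,\mathsf b.
\]
Gronwall's inequality for $\mathsf a+\sqrt{R\ell}\,\mathsf b$ gives $\mathsf b(0)\leq CR\eta\exp(C\sqrt{R\ell})$. Finally, $d(y,y')^3\leq C\mathsf b(0)$.
\end{proof}

\begin{lemma}[Very different lengths]\label{lem:mixed}
Let $Z$ be the set of $x\in S$ having points $y,y'\in Y_\eps(x)$ with $d(x,y)\geq r$ and $d(x,y')\leq r/8$. Then $\mm(Z)\leq C(\eps/r^2)^\beta$.
\end{lemma}
\begin{proof}
Let $x\in Z$, let $\gamma$ be a unit-speed minimizer to the distant point $y$, and let $t\leq r/8$. Suppose that $z\in Z\cap B(\gamma(t),t/4)$. By \eqref{eq:descent}, $\phi(z)\leq\phi(x)+\eps-\frac25rt$. Testing $\phi(x)$ with the nearby point of $Y_\eps(z)$, and using $d(x,z)\leq5t/4$, gives $\phi(x)\leq\phi(z)+\eps+\frac3{10}rt$. Hence $t\leq20\eps/r$, and Lemma~\ref{lem:porous} applies.
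\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coercivity}]
Put $\eta=\eps^{1/(4n+16)}$ and $P=\kappa_3|\log\eta|^2$. Choose $\kappa_3$ so that $\exp(C\sqrt P)\leq\eta^{-1/4}$ for the constant in \eqref{eq:comparable}. For $r=2^{-j}D$, $j\geq0$, let $S_r$ consist of the $x\in S$ for which $\max_{y\in Y_\eps(x)}d(x,y)\in[r,2r)$. On $S_r$ we have $\Theta_\eps\leq4r$, and $\Theta_\eps=0$ outside these sets. The sets with $r<\eta^{1/4}$ contribute at most $C\eta^{1/2}$ to the integral.

For the other values of $r$, take $\ell=r/16$ and $R=P/\ell$. For small $\eps$ we have $C_0/\ell\leq R\leq\eta^{-1/2}$. Lemmas~\ref{lem:tail}--\ref{lem:mixed} show that $\Theta_\eps^3\leq C\eta^{1/4}$ on $S_r$, outside a set of measure at most
\[
 C\bigl((Pr)^{-1}+\eps^{1/2}+\eps^{\beta/2}\bigr).
\]
Multiplying this measure by $16r^2$ and summing over $r$ gives
$\int_S\Theta_\eps^2\dd\mm\leq C/P+C\eps^\alpha$ for some $\alpha>0$. Without Legendre points, $G=S$ and the term $C/P$ is absent.
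\end{proof}

\subsection{Consequences for optimal transport}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $S=\operatorname{spt}\rho$. For each target $\mu$ choose $c$-conjugate Kantorovich potentials $(\phi_\mu,\psi_\mu)$, with defect $\Delta_\mu$. They are $D$-Lipschitz. Letting $\eps\downarrow0$ in Theorem~\ref{thm:coercivity} shows that $Y_0(x)$ is a single point for $\rho$-almost every $x$. Every optimal plan is concentrated on $\{\Delta_\mu=0\}$, so $T_\mu$ exists. If $W_1(\mu,\nu)\leq\delta$, then
\[
 \int\bigl[\Delta_\mu(x,T_\nu(x))+\Delta_\nu(x,T_\mu(x))\bigr]\dd\rho
 =\int(\psi_\mu-\psi_\nu)\dd(\mu-\nu)\leq2D\delta.
\]
Use $\psi=\psi_\mu$. By Markov's inequality, $T_\nu(x)\in Y_\eps(x)$ outside a set of $\rho$-measure at most $2D\delta/\eps$. Therefore
\[
 \int d^2(T_\mu,T_\nu)\dd\rho\leq a_2\int_S\Theta_\eps^2\dd\mm+2D^3\delta/\eps.
\]
For small $\delta$, take $\eps=\sqrt\delta$. For other $\delta$, use $\Omega\leq D$.
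\end{proof}

\section{Geometric estimates}\label{sec:geometry}
We prove Proposition~\ref{prop:cone}. Fix $x,y$ with $\ell=d(x,y)>0$ and write $E=E_y$. Let $u_0$ be a minimizing control from $y$ to $x$, with trajectory $\gamma_0$. Let $\tau$ be the reciprocal of a positive integer. Constants are independent of $\tau$ until it is fixed in Step~4 of Lemma~\ref{lem:subgradient}.

\subsection{Averaging a minimizing control}
The following lemma is a scale-invariant form of the integral regularity of geodesics proved by Lokutsievskiy--Zelikin \cite{LZ}.

\begin{lemma}\label{lem:average}
There are an interval $I$ of length $\tau$ and $t_0\in I$ such that $\bar u=u_0(t_0)$ satisfies
\[
 |\bar u|=|X_{\bar u}(\gamma_0(t_0))|=\ell,\qquad\int_I|u_0-\bar u|^2\dd t\leq C\tau^{4/3}\ell^2.
\]
\end{lemma}
\begin{proof}
Divide $[0,1]$ into intervals of length $\tau$, and let $u_1$ be the mean of $u_0$ on each of them. Put $w(t)=\int_0^t(u_1-u_0)$ and $u_\sigma=u_0+\sigma\dot w$ for $0\leq\sigma\leq1$. Then $|w|\leq2\tau\ell$, $w(1)=0$, and $|u_\sigma|\leq\ell$.

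For a covector $p$, set $|p|_\ell=\sum_{|J|\leq3}\ell^{|J|}|p(X_J)|$. Brackets of length four are bounded combinations of shorter ones. Hence \eqref{eq:adjoint} and Gronwall's inequality give $|p(t)|_\ell\leq C|p|_\ell$ along $u_\sigma$. Integration by parts yields
\[
 |p(DE(u_\sigma)\dot w)|=\Bigl|\int_0^1p(t)([X_{u_\sigma(t)},X_{w(t)}])\dd t\Bigr|\leq C\tau|p|_\ell.
\]
By duality, $\sigma\mapsto E(u_\sigma)$ has velocity $\sum a_JX_J$ with $|a_J|\leq C\tau\ell^{|J|}$. So $d(E(u_1),x)\leq C\tau^{1/3}\ell$, and consequently $\|u_1\|\geq\ell-C\tau^{1/3}\ell$. Thus
\[
 \|u_0-u_1\|^2=\ell^2-\|u_1\|^2\leq C\tau^{1/3}\ell^2.
\]
Choose $I$, and then $t_0$, by averaging.
\end{proof}

\subsection{Large subgradients}

\begin{lemma}\label{lem:subgradient}
There are uniform constants $\eta,\theta,C_1>0$ and a unit vector $e$, depending on $y$ and $u_0$, with the following property. Suppose that $\|u-u_0\|\leq\eta\ell$, that $|E(u)-x|\leq1$, and that a covector $p$ at $E(u)$ satisfies
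\begin{equation}\label{eq:optimality}
 DE(u)^*p=2u-u_0,\qquad p\cdot D^2E(u)(v,v)\leq2\|v\|^2\quad\text{on }\ker DE(u).
\end{equation}
Then $|p|\leq C_1/\ell$ or $p\cdot e\leq-2\theta|p|$. Without Legendre points, the first alternative always holds.
\end{lemma}
\begin{proof}
Put $P=\ell|p|$. For now assume $\|u-u_0\|\leq\tau\ell$ and $P\geq\tau^{-4}$. Define forms on $\RR^m$ by
\[
 b_t(w,w')=p(t)([X_w,X_{w'}]),\qquad r_t(w,w')=p(t)([X_w,[X_{w'},X_{u(t)}]]).
\]
By \eqref{eq:adjoint} and the Jacobi identity, $\dot b_t=r_t^{\mathsf T}-r_t$. Also $|r_t|\leq C|p||u(t)|$.

\textbf{Step 1: The second variation.}
Let $g_t^w$ be the pushforward of $X_w$ by the flow of $u$ from time $t$ to time one. Its time derivative $\dot g_t^w$, with $w$ fixed, is the pushforward of $[X_{u(t)},X_w]$. For $v\in\ker DE(u)$ we have the standard formula \cite[Chapter~12]{ABB}
\[
 D^2E(u)(v,v)=\iint_{s<t}[g_s^{v(s)},g_t^{v(t)}]\dd s\dd t.
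\]
Take $v=\dot w$ with $w\in H_0^1$, and put $N_t=\int_0^t\dot g_s^{w(s)}\dd s$. Two integrations by parts turn the right side into
\[
 \int_0^1\bigl([g_t^w,g_t^{\dot w}]+[\dot g_t^w,g_t^w]+[N_t,\dot g_t^w]\bigr)\dd t.
\]
Therefore, whenever $\dot w\in\ker DE(u)$,
\begin{equation}\label{eq:index}
 \int\bigl(b_t(w,\dot w)+r_t(w,w)\bigr)\dd t\leq2\int|\dot w|^2\dd t+C|p|\Bigl(\int|u||w|\dd t\Bigr)^2.
\end{equation}
The kernel has codimension at most $n$. Any $n+1$ test functions thus have an admissible linear combination whose coefficients form a unit vector.

\textbf{Step 2: The Goh condition.}
Let $N$ be the maximum of the operator norm of $b_t$, attained at $t_*$. Suppose that $N\geq8\pi(n+1)$. Choose orthonormal $\omega_1,\omega_2$ with $b_{t_*}(\omega_1,\omega_2)=N$. Over one period, the loop
\[
 w(t)=(\cos(Nt/4)-1)\,\omega_1+\sin(Nt/4)\,\omega_2
\]
has $\int b_{t_*}(w,\dot w)=2\pi N$ and $2\int|\dot w|^2=\pi N$. Place translates of this loop on $n+1$ consecutive intervals in $[0,1]$ whose union contains $t_*$, and take an admissible combination. On this union, $|p|\int|u|\leq CPN^{-1/2}$. This bounds both the variation of $b_t$ and $\int|r_t|$. Hence \eqref{eq:index} gives $\pi N\leq CPN^{-1/2}$. In all cases, $N\leq CP^{2/3}$.

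The function $h=2u-u_0$ of \eqref{eq:adjoint} satisfies $\|h\|\leq3\ell$ and $|\dot h|\leq N|u|$. It follows that, for all $t,i,j$,
\begin{equation}\label{eq:goh}
 |p(t)(X_i)|+|p(t)([X_i,X_j])|\leq CP^{2/3}\leq C\tau^{4/3}|p|.
\end{equation}

\textbf{Step 3: The Legendre condition.}
Take $I,t_0,\bar u$ from Lemma~\ref{lem:average}, and put
\[
 \bar r(w,w')=p(t_0)([X_w,[X_{w'},X_{\bar u}]]).
\]
We have $\int_I|u-\bar u|\leq C\tau^{7/6}\ell$, and therefore $\int_I|r_t-\bar r|\leq C\tau^{7/6}P$. Integrating $\dot b_t=r_t^{\mathsf T}-r_t$ over $I$ gives
\begin{equation}\label{eq:symmetric}
 |\bar r-\bar r^{\mathsf T}|\leq CP^{2/3}/\tau+C\tau^{1/6}P\leq C\tau^{1/6}P.
\end{equation}
Next fix a unit vector $\omega\in\RR^m$. Apply \eqref{eq:index} to $w=a(t)\omega$, where $a$ is an admissible combination of $n+1$ disjoint bumps of a fixed shape in $I$. Then $|a|\leq C$, $\int a^2\geq\tau/C$, and $\int\dot a^2\leq C/\tau$. The term involving $b_t$ vanishes by skew-symmetry. Hence
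\begin{equation}\label{eq:legendre}
 \bar r(\omega,\omega)\leq C\tau^{-2}+C\tau^{1/6}P\leq C\tau^{1/6}P.
\end{equation}

\textbf{Step 4: Choice of the cone.}
Consider any sequence of data as above with $\tau\to0$. Along a subsequence, $-p(t_0)/|p|$ converges to a covector $\lambda\neq0$. At the same base points, $X_{\bar u/\ell}$ converges to a horizontal unit vector $v$. By \eqref{eq:goh}, $\lambda$ annihilates $\cH^2$. The matrices $-\bar r/P$ converge to $(L_{\lambda,v}(X_i,X_j))_{ij}$. This matrix is symmetric and positive semidefinite by \eqref{eq:symmetric} and \eqref{eq:legendre}. It is nonzero by weak fatness. So the limit point is a Legendre point, and the limit matrix has positive trace.

We can therefore fix $\tau$, uniformly in $x,y,u_0$, so that $P\geq\tau^{-4}$ implies $\operatorname{tr}\bar r\leq-\tau P$. Without Legendre points, we can fix it so that $P\geq\tau^{-4}$ is impossible. Put $C_1=\tau^{-4}$.

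Let $e_u$ be the value at $E(u)$ of the pushforward of $\sum_i[X_i,[X_i,X_{\bar u/\ell}]]$ by the flow of $u$ from time $t_0$ to time one. Then $\operatorname{tr}\bar r=\ell\,p\cdot e_u$. In the chart, $|e_u|\leq C$ and $|e_u-e_{u_0}|\leq C\|u-u_0\|$. Choose $\eta\leq\tau$ so that the last quantity is at most $\tau/2$. Then $P\geq C_1$ implies $p\cdot e_{u_0}\leq-\tau|p|/2$. Take $e=e_{u_0}/|e_{u_0}|$, or any unit vector if $e_{u_0}=0$.
\end{proof}

\subsection{The cone estimate}
We use the following criterion \cite{CSW}. Let $f$ be a finite lower semicontinuous function on an open ball. Suppose that $\mathrm d\chi(z)\cdot\xi\leq a$ whenever a $C^2$ function $\chi$ touches $f$ from below at a point $z$. Then $f(x+\xi)\leq f(x)+a$ if $x$ and $x+\xi$ lie in the ball.

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Define
\[
 c^*(z)=\min\bigl\{\tfrac12\|u\|^2+\tfrac12\|u-u_0\|^2:E(u)=z\bigr\}.
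\]
By weak compactness the minimum is attained and $c^*$ is lower semicontinuous. Also $c^*\geq c(\cdot,y)$, with equality at $x$. Consider
\[
 f=\min\{c^*,\ c(x,y)+\eta^2\ell^2/4\}
\]
on the ball $|z-x|<2\kappa\ell^3$. If $\kappa$ is small, then on this ball
\[
 c(z,y)\geq c(x,y)-\ell\,d(x,z)\geq c(x,y)-\eta^2\ell^2/4.
\]

Let $\chi$ touch $f$ from below at $z$, and put $p=\mathrm d\chi(z)$. If $f(z)$ equals the upper truncation level, then $\chi$ has a local maximum and $p=0$. Otherwise $\chi$ touches $c^*$. A minimizer $u$ for $c^*(z)$ then satisfies
\[
 \tfrac12\|u-u_0\|^2\leq c^*(z)-c(z,y)\leq\tfrac12\eta^2\ell^2.
\]
It is also a local minimizer of $\frac12\|u\|^2+\frac12\|u-u_0\|^2-\chi(E(u))$, which gives \eqref{eq:optimality}. By Lemma~\ref{lem:subgradient}, $p\cdot\xi\leq C_1|\xi|/\ell$ for every $\xi\in\Gamma(e,2\theta)$. Without Legendre points this holds for every $\xi$.

The criterion yields $f(x+\xi)\leq c(x,y)+C_1|\xi|/\ell$ for these $\xi$ when $|\xi|\leq\kappa\ell^3$. If $C_1\kappa<\eta^2/4$, the right side is below the truncation level. Hence $c(x+\xi,y)\leq c^*(x+\xi)=f(x+\xi)$.
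\end{proof}

\section{Instability at Legendre points}\label{sec:instability}
We now allow any step. Let $x_0$ be a Legendre point and let $k$ be the rank. The geometric part of the proof is the following statement.

\begin{proposition}[Two target sets with almost the same potential]\label{prop:branching}
There is $A_1$ such that, for every large $\Lambda$ and with $\eta=\Lambda^{-A_1}$, there exist compact sets $U,V_+,V_-\subseteq B(x_0,1/\Lambda)$ and $\psi\in C(V_+\cup V_-)$ as follows. The three sets are at mutual distance at least $\eta$, we have $\mm(U)\geq\eta$, and the functions
\[
 \phi_\pm(x)=\min_{x'\in V_\pm}\{c(x,x')-\psi(x')\}
\]
satisfy $|\phi_+-\phi_-|\leq e^{-\Lambda}$ on $U$.
\end{proposition}

\subsection{A normal form}
Take $\lambda,v$ as in the definition of a Legendre point, with $|v|=1$. Since $[v,v]=0$, the vector $v$ lies in the kernel of $L_{\lambda,v}$. We can thus choose a local orthonormal frame $X_1,\dots,X_k$ with
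\[
 X_1(x_0)=v,\qquad L_{\lambda,v}(X_i,X_j)=\omega_i^2\delta_{ij},\qquad\omega_1=0.
\]
Rescale $\lambda$ so that $\omega_j\geq2$ on the nonempty set $J=\{j:\omega_j\neq0\}$.

Choose privileged coordinates at $x_0$ with $X_i(x_0)=\partial_i$, and let $\delta_r$ be their dilations \cite{Be}. The fields $X_i^r=r(\delta_{1/r})_*X_i$ depend smoothly on $r$ up to $r=0$. There they equal the nilpotent approximations $\widehat X_i$, and $\widehat X_ix_j=\delta_{ij}$ for $j\leq k$. After the homogeneous polynomial change of coordinates $(x_1,x')\mapsto\exp(x_1\widehat X_1)(0,x')$, we may assume that $\widehat X_1=\partial_1$. On bounded sets and for small $r$, the distance $d_r$ of the fields $X_i^r$ corresponds to $d/r$. These fields are bracket generating uniformly in $r$, so \cite{Be,NSW}
\begin{equation}\label{eq:holder}
 d_r(x,x')\leq C|x-x'|^{\alpha_0}
\end{equation}
there, with $C$ and $\alpha_0\in(0,1]$ independent of $r$.

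\begin{lemma}\label{lem:normal}
There is a polynomial $W$ such that each $A_i=\widehat X_iW$ is a quadratic form in $x_2,\dots,x_k$, and $A_1=\frac12\sum_j\omega_j^2x_j^2$.
\end{lemma}
\begin{proof}
Let $W_0$ be the linear combination of the coordinates of weight three that agrees with $\lambda$ on $\cH^3_{x_0}$. Then
\[
 [\widehat X_l,[\widehat X_i,\widehat X_j]]W_0=\lambda([X_l,[X_i,X_j]]).
\]
By homogeneity, $\widehat X_iW_0$ is a quadratic form in $x_1,\dots,x_k$ plus a linear form $l_i$ in the coordinates of weight two. Put $W_1=W_0-\sum_ix_il_i$. The functions $a_i=\widehat X_iW_1$ are quadratic forms in $x_1,\dots,x_k$. Triple brackets annihilate coordinates of weight at most two, so the displayed identity also holds for $W_1$.

The linear functions $B_{ij}=\partial_ia_j-\partial_ja_i=[\widehat X_i,\widehat X_j]W_1$ therefore satisfy $\partial_lB_{ij}=\lambda([X_l,[X_i,X_j]])$. This gives $B_{i1}=\omega_i^2x_i$, and symmetry of $L_{\lambda,v}$ gives $\partial_1B_{ij}=0$. With $A_1$ as stated, $\mathrm d(\sum_ia_i\,\mathrm dx_i-A_1\,\mathrm dx_1)$ is then a closed two-form in the variables $x_2,\dots,x_k$, with linear coefficients. It equals $\mathrm d(\sum_{i\geq2}A_i\,\mathrm dx_i)$ for some quadratic forms $A_i$ in those variables. Hence $\sum_i(a_i-A_i)\,\mathrm dx_i=\mathrm dW_2$ for a cubic form $W_2(x_1,\dots,x_k)$. Take $W=W_1-W_2$.
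\end{proof}

\subsection{Hyperbolic extremals}
Put
\[
 s=\Lambda^{-A_0},\qquad r=s^2,\qquad f_0=x_1-\Lambda^2W.
\]
We write $O^*(a)$ for a quantity bounded by $\Lambda^Ca$, with $C$ independent of $\Lambda$ and $A_0$. Only finitely many such $C$ occur. We take $A_0$ so large that $\Lambda^C\leq s^{-1/4}$ for all of them, and $A_0\alpha_0\geq7$.

Consider normal extremals $(x(t),\mathbf p(t))$ of the fields $X_i^r$ on $[-1,1]$. They are the trajectories of $H=\frac12\sum_i\langle\mathbf p,X_i^r\rangle^2$. In the canonical variables
\[
 z=x-te_1,\qquad p=\mathbf p-\mathrm df_0(x),
\]
the Hamiltonian is $H-p_1$. By Lemma~\ref{lem:normal} it equals
\[
 \tfrac12-\Lambda^2A_1(z)+\tfrac12\sum_i\bigl(\langle p,\widehat X_i(z+te_1)\rangle-\Lambda^2A_i(z)\bigr)^2+O^*(r).
\]
The error estimate holds in $C^3$ on the unit ball. Split $z=(y,\zeta)$, where $y=(z_j)_{j\in J}$, and split $p=(q,\pi)$ accordingly. With $Z=(z,p)$, Hamilton's equations read
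\begin{equation}\label{eq:ode}
 \dot Z=\mathcal A(t)Z+\mathcal N(t,Z).
\end{equation}
Here $\mathcal N(t,0)$ and $D_Z\mathcal N(t,0)$ are $O^*(s^2)$, and $D_Z^2\mathcal N=O^*(1)$ on the unit ball. The linear system $\dot Z=\mathcal AZ$ is
\[
 \dot\pi=0,\qquad\dot y=q+a(t)\pi,\qquad\dot q_j=\Lambda^2\omega_j^2y_j,\qquad\dot\zeta=a(t)^{\mathsf T}q+b(t)\pi,
\]
where $a,b$ are polynomial matrices independent of $\Lambda$. Introduce the weighted norm
\[
 \|Z\|_*=\sup_{|t|\leq1}e^{\Lambda(1-|t|)}|Z(t)|.
\]

\begin{lemma}\label{lem:linear}
Let $t_0\in\{-1,0\}$. The problem
\begin{equation}\label{eq:bvp}
 \dot Z=\mathcal AZ+F,\qquad(\zeta,\pi)(t_0)=\mathsf c,\qquad y(\pm1)=y_\pm
\end{equation}
has a unique solution, and $\|Z\|_\infty=O^*(|\mathsf c|+|y_+|+|y_-|+\|F\|_\infty)$. If $t_0=0$ and $\mathsf c=0$, then also $\|Z\|_*=O^*(|y_+|+|y_-|+\|F\|_*)$.
\end{lemma}
\begin{proof}
First find $\pi$ by integration from $t_0$. Integration from $0$ is bounded in the weighted norm, since $e^{-\Lambda(1-|t|)}$ increases with $|t|$.

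For $j\in J$ put $\nu=\Lambda\omega_j\geq2\Lambda$. The functions $\upsilon_\pm=y_j\pm q_j/\nu$ solve $\dot\upsilon_\pm=\pm\nu\upsilon_\pm+F_\pm$, with $F_\pm$ now known. Integrate the first equation backward from $1$ and the second forward from $-1$. The kernels are bounded by $e^{-2\Lambda|t-t'|}$, so these operations are bounded in both norms. The homogeneous solutions $e^{-\nu(1\mp t)}$ have norm at most one in both. Their coefficients are determined by $y_j(\pm1)$ through the uniformly invertible matrix
$\left(\begin{smallmatrix}1&e^{-2\nu}\\e^{-2\nu}&1\end{smallmatrix}\right)$.
Finally, find $\zeta$ by integration from $t_0$.
\end{proof}

On the ball $\|Z\|_\infty\leq\sqrt s$, the nonlinearity has Lipschitz constant $O^*(\sqrt s)$. The contraction principle therefore solves \eqref{eq:ode} with the boundary conditions of \eqref{eq:bvp}, for data of size at most $4s$. The solution is $O^*(s)$ and depends smoothly on the data. Differentiating the fixed point equation shows that its difference from the linear solution has $j$th derivatives $O^*(s^{2-j})$ in the data, for $j=0,1,2$.

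\subsection{Proof of Proposition~\ref{prop:branching}}
\textbf{Step 1: A function at the middle time.}
For $|\xi|\leq4s$, let $Z_\xi$ solve \eqref{eq:ode} with
\[
 \zeta(-1)=\xi,\qquad\pi(-1)=0,\qquad y(\pm1)=0.
\]
The corresponding linear solution is constant, with $\zeta=\xi$ and all other components zero. The family $\{Z_\xi(0)\}$ thus contains a graph
\[
 (y,q,\pi)=(\bar y,\bar q,\bar\pi)(\zeta),\qquad|\zeta|\leq3s.
\]
The $j$th derivatives of $\bar y,\bar q,\bar\pi$ are $O^*(s^{2-j})$ for $j=0,1,2$.

At time $-1$, the form $p\,\mathrm dz=q\,\mathrm dy+\pi\,\mathrm d\zeta$ vanishes on the family. Hamiltonian flows preserve $\mathrm dp\wedge\mathrm dz$, so this form is closed on the graph. Write $\bar q\,\mathrm d\bar y+\bar\pi\,\mathrm d\zeta=\mathrm d\bar f$ with $\bar f(0)=0$, and put
\[
 f(y,\zeta)=\bar f(\zeta)+\bar q(\zeta)\cdot(y-\bar y(\zeta)).
\]
Then $\mathrm df=(\bar q,\bar\pi)$ where $y=\bar y(\zeta)$. On $|z|\leq3s$, the $j$th derivatives of $f$ are $O^*(s^{3-j})$ for $j\leq2$. Multiply $f$ by a cutoff at scale $s$ that equals one on $|z|\leq2s$. We obtain a function on $\RR^n$, still denoted by $f$, with
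\begin{equation}\label{eq:middle}
 \|f\|_{C^2}=O^*(s),\qquad p_\xi(0)=\mathrm df(z_\xi(0))\quad\text{for }|\xi|\leq s.
\end{equation}

\textbf{Step 2: Moving the endpoints.}
Let $|\xi|\leq s$ and $|y_\pm|\leq s^{3/2}$. Let $Z$ solve \eqref{eq:ode} with $y(\pm1)=y_\pm$ and with the same value of $(\zeta,\pi)(0)$ as $Z_\xi$. The difference $Z-Z_\xi$ solves \eqref{eq:bvp} with $t_0=0$, $\mathsf c=0$, and $|F(t)|=O^*(s)|Z(t)-Z_\xi(t)|$. The weighted estimate in Lemma~\ref{lem:linear} gives $\|Z-Z_\xi\|_*=O^*(s^{3/2})$. With \eqref{eq:middle}, this implies
\begin{equation}\label{eq:matching}
 |p(0)-\mathrm df(z(0))|\leq e^{-\Lambda},\qquad|\zeta(\pm1)-\xi|\leq s/2.
\end{equation}
Fix a unit vector $\mathbf e\in\RR^J$ and define, in the rescaled coordinates,
\[
 U=\{-e_1+z:|z|\leq s^{3/2}\},\qquad
 V_\pm=\{e_1+(y,\zeta):y=\pm s^{3/2}\mathbf e,\ |\zeta|\leq2s\}.
\]
By Brouwer's theorem, for fixed $y_\pm$ the image of $\xi\mapsto\zeta(-1)$ contains the ball of radius $s/2$. Hence every point of $U$ is joined to $V_+$, and also to $V_-$, by an extremal satisfying \eqref{eq:matching}. The controls of these extremals are $u_*+O^*(s)$, where $u_*=(1,0,\dots,0)$.

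\textbf{Step 3: Convexity.}
Put $F=f_0+f$. For $x\in U$, let $E_x^-(u)$ be the position at time $0$ of the path with control $u\in L^2([-1,0];\RR^k)$ starting at $x$. For $x'\in V_+\cup V_-$, let $E_{x'}^+(u)$ be the position at time $0$ of the path with control $u\in L^2([0,1];\RR^k)$ ending at $x'$. Consider
\[
 I_x^-(u)=\tfrac12\|u\|^2-F(E_x^-(u)),\qquad I_{x'}^+(u)=\tfrac12\|u\|^2+F(E_{x'}^+(u))
\]
on the ball $\mathcal B=\{\|u-u_*\|\leq\Lambda^{-3}\}$.

Both functionals are convex on $\mathcal B$. To see this, first set $r=0$, $f=0$, $x=-e_1$, $x'=e_1$, and write $u=u_*+v$. Up to a constant, each functional is then
\[
 \int\Bigl(\tfrac12|v|^2+\Lambda^2\sum_i(\delta_{i1}+v_i)A_i(x(t))\Bigr)\dd t.
\]
The coordinates $x_2(t),\dots,x_k(t)$ are linear in $v$, and $A_1\geq0$. So the Hessian at $v=0$ is at least the identity. Endpoint maps are smooth in the control, the base point, and $r$. Restoring the actual parameters and moving within $\mathcal B$ therefore changes the Hessian by at most $C\Lambda^2(r+s+\Lambda^{-3})+O^*(s)<1$.

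Let $\Phi(x)$ and $\Psi(x')$ be the infima of $I_x^-$ and $I_{x'}^+$ over $\mathcal B$. Both are continuous. Take an extremal from Step~2, joining $x$ to $x'$. Its two halves have controls in $\mathcal B$. For a normal extremal, these controls equal $(DE_x^-)^*\mathbf p(0)$ and $-(DE_{x'}^+)^*\mathbf p(0)$. Since
\[
 \mathbf p(0)-\mathrm dF(x(0))=p(0)-\mathrm df(z(0)),
\]
\eqref{eq:matching} bounds the gradients of $I_x^-$ and $I_{x'}^+$ at these controls by $Ce^{-\Lambda}$. By convexity, each half is within $e^{-\Lambda}$ of its infimum. The values of $F$ cancel in the sum. The least energy on a time interval of length two is $d_r^2/4$, so
\begin{equation}\label{eq:almost}
 \tfrac14d_r^2(x,x')\leq\Phi(x)+\Psi(x')+2e^{-\Lambda}.
\end{equation}

\textbf{Step 4: Comparison with all geodesics.}
Now take arbitrary $x\in U$ and $x'\in V_+\cup V_-$. Let $u$ be a minimizing control between them on $[-1,1]$. Following $X_1^r$ from $-e_1$ and using \eqref{eq:holder} gives $d_r(x,x')\leq2+Cs^{\alpha_0}$. By the ball--box theorem at $x_0$, the geodesic stays in a fixed bounded set of rescaled coordinates. There $\dot x_1=u_1+O(r)|u|$, so $\int u_1=2+O(s)$. Consequently
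\[
 \|u-u_*\|^2=\tfrac12d_r^2(x,x')-2\int u_1+2\leq Cs^{\alpha_0}\leq\Lambda^{-6}.
\]
Both halves of $u$ lie in $\mathcal B$, and hence
\begin{equation}\label{eq:feasible}
 \Phi(x)+\Psi(x')\leq\tfrac14d_r^2(x,x').
\end{equation}

Return to $M$ by $\delta_r$ and put $\psi=2r^2\Psi$. Since $c=r^2d_r^2/2$, inequalities \eqref{eq:almost} and \eqref{eq:feasible} give
\[
 2r^2\Phi\leq\phi_\pm\leq2r^2\Phi+4r^2e^{-\Lambda}\qquad\text{on }U.
\]
The three sets lie in $B(x_0,Cr)$. Their mutual distances are at least $rs^{3/2}/C$, and $\mm(U)$ is bounded below by a fixed power of $s$. This proves the proposition.\qed

\subsection{Many optimal maps}

\begin{proposition}\label{prop:many}
Under the hypotheses of Theorem~\ref{thm:lower}, there are $\kappa,A_2,C>0$ with the following property. For every large $\Lambda$ there are at least $\exp(e^{\kappa\Lambda})$ measures in $\PP(Y)$, supported on a common set of at most $e^{C\Lambda}$ points. Their optimal maps exist and are at mutual $L^1(\rho)$ distance at least $\Lambda^{-A_2}$.
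\end{proposition}
\begin{proof}
Use Proposition~\ref{prop:branching}, and put $\vartheta=\eta/8$ and $h=e^{-\Lambda/4}$. Let $V'_\pm\subseteq Y$ be the closed $\eta/4$-neighborhoods of $V_\pm$. They are at distance at least $\eta/2$.

\textbf{Step 1: Reparametrizing a potential.}
Let $G\in C^2(\RR)$ satisfy
\begin{equation}\label{eq:G}
 1-2\vartheta\leq G'\leq1-\vartheta/2,\qquad G''\leq\vartheta/4.
\end{equation}
We claim that on $U$
\begin{equation}\label{eq:reparam}
 G\circ\phi_+=\min_{z\in V'_+}\{c(\cdot,z)-\psi_G(z)\},\qquad
 \psi_G(z):=\min_{x\in U}\{c(x,z)-G(\phi_+(x))\},
\end{equation}
and likewise for $\phi_-$ and $V'_-$.

Fix $x\in U$. Let $y\in V_+$ attain $\phi_+(x)$, and put $\ell=d(x,y)$. The function $F(t)=G(t^2/2-\psi(y))$ is nondecreasing on $[0,1]$, and $F''=G'+t^2G''\leq1$ there. Let $z$ lie on a minimizer from $x$ to $y$, at distance $F'(\ell)$ from $x$. Then $d(z,y)=\ell-F'(\ell)\leq2\vartheta$, so $z\in V'_+$. For $x'\in U$, the triangle inequality and Taylor's formula give
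\[
 G(\phi_+(x'))\leq F\bigl(\ell-F'(\ell)+d(x',z)\bigr)\leq G(\phi_+(x))+c(x',z)-c(x,z).
\]
Thus $x$ attains the minimum defining $\psi_G(z)$, which proves \eqref{eq:reparam}.

\textbf{Step 2: Thin slabs.}
For $j\in\mathbb Z$ put
\[
 K_j=\{x\in U:\phi_+(x)/h-j\in[1/4,3/4]\}.
\]
After adding $h/2$ to $\psi$ if necessary, the union of these sets has measure at least $\eta/2$. Let $x\in K_j$, and let $\gamma$ be a unit-speed minimizer from $x$ to a point attaining $\phi_+(x)$. By \eqref{eq:descent}, $B(\gamma(t),t/4)$ misses $K_j$ for $4h/\eta<t\leq\eta$. Lemma~\ref{lem:porous} gives $\mm(K_j)\leq C(h/\eta^2)^\beta$.

Put $N=\lfloor e^{\beta\Lambda/8}\rfloor$. For large $\Lambda$, each $K_j$ has measure at most $\eta/(4N)$. We can therefore form disjoint unions $U_1,\dots,U_N$ of these slabs, each with measure in $[\eta/(4N),\eta/(2N)]$.

\textbf{Step 3: Independent choices.}
Fix $\chi\in C_c^\infty(0,1)$ with $|\chi'|,|\chi''|\leq1/4$ and $\chi=\chi_0>0$ on $[1/4,3/4]$. For $\sigma\in\{\pm1\}^N$, put $\sigma(j)=\sigma_i$ if $K_j$ is one of the slabs forming $U_i$, and $\sigma(j)=0$ otherwise. The functions
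\[
 G_0(t)=(1-\vartheta)t,\qquad G_\sigma(t)=G_0(t)-\vartheta h^2\sum_j\sigma(j)\chi(t/h-j)
\]
satisfy \eqref{eq:G}. By Step~1, there is a weight on $V'_+\cup V'_-$, $1$-Lipschitz on each piece, whose transforms over the two pieces equal $G_\sigma\circ\phi_+$ and $G_0\circ\phi_-$ on $U$. On $U_i$,
\begin{equation}\label{eq:margin}
 \bigl|G_\sigma\circ\phi_+-G_0\circ\phi_-+\sigma_i\vartheta\chi_0h^2\bigr|\leq e^{-\Lambda}.
\end{equation}

Replace $V'_\pm$ by $e^{-\Lambda}$-nets, independent of $\sigma$, with at most $e^{C\Lambda}$ points in total. Each function $c(\cdot,z)-c(\cdot,z')$ has only countably many level sets of positive $\rho$-measure. We can thus perturb the weights by at most $e^{-\Lambda}$ so that the minimum over the two nets is attained at a unique point $T_\sigma(x)$ for $\rho$-almost every $x\in M$. By duality, $T_\sigma$ induces the unique optimal plan from $\rho$ to $(T_\sigma)_\#\rho$.

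These modifications change each transform on $U$ by at most $3e^{-\Lambda}$. Since $\vartheta\chi_0h^2>7e^{-\Lambda}$ for large $\Lambda$, \eqref{eq:margin} shows that $T_\sigma$ sends $U_i$ into $V'_{\sigma_i}$.

By Hoeffding's inequality, a Hamming ball of radius $N/4$ contains a fraction at most $e^{-N/8}$ of all sign vectors. A greedy choice gives at least $e^{N/8}$ vectors that pairwise differ in at least $N/4$ entries. For any two of them,
\[
 \int d(T_\sigma,T_{\sigma'})\dd\rho\geq\frac N4\cdot\frac{a_1\eta}{4N}\cdot\frac\eta2=\frac{a_1\eta^2}{32}.
\]
In particular, their target measures are distinct.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:examples}}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) The set $Y$ has a $\delta/4$-net with $N_\delta\leq C\delta^{-Q}$ points. Move the mass of a measure to this net, and round the masses to multiples of $1/\lceil4DN_\delta/\delta\rceil$. This changes the measure by at most $\delta/2$ in $W_1$. Hence, for small $\delta$, the space $\PP(Y)$ is covered by at most $\exp(\delta^{-Q-1})$ sets of $W_1$-diameter at most $\delta$. Take $\Lambda=(Q+2)|\log\delta|/\kappa$ in Proposition~\ref{prop:many}. Two of its measures lie in the same set, and their maps are at distance at least $\Lambda^{-A_2}$.

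(ii) Take $\Lambda=2(\log K)/\kappa$, which gives at least $\exp(K^2)$ measures. Under these measures the sample has at most $e^{C\Lambda K}$ possible values. For each value, $\widehat T$ is at distance less than $\Lambda^{-A_2}/2$ from at most one of the maps. The probabilities of achieving this accuracy, summed over the measures, therefore total at most $e^{C\Lambda K}$. Averaging gives the same bound for a randomized estimator. For large $K$, one of the probabilities is less than $1/2$.

In both parts any $A>A_2$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In rank two, take a frame $X_1,X_2$ and put $a(w)=\lambda([w,[X_1,X_2]])$. Then
\[
 L_{\lambda,v}(w,w')=a(w)\det(w',v),
\]
and $a\neq0$ exactly when $\lambda$ does not annihilate $\cH^3_x$. This proves weak fatness in step three. If $a\neq0$, then for one of the two unit vectors $v\in\ker a$, the form $L_{\lambda,v}$ is a positive multiple of $a\otimes a$. So every point with $\cH_x^3\neq\cH_x^2$ is a Legendre point. If there is no such point, $\cH^2$ is involutive on an open set where its rank is constant. Bracket generation then forces $n\leq3$. This proves (i).

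For (ii), pull back $\lambda$ from the Engel group and lift $v$. For (iii), the stated number is the dimension of the free nilpotent Lie algebra of rank $k$ and step three. On an open dense set of distributions, $\cH_x^3$ has this dimension at some point $x$. The graded algebra $\cH_x\oplus\cH_x^2/\cH_x\oplus\cH_x^3/\cH_x^2$ is then free. It has the Engel algebra as a graded quotient, and the argument for (ii) applies.
\end{proof}

\subsection{Open questions}
The two powers in \eqref{eq:two-sided} do not match. What is the optimal power on the Engel group? The H\"older exponent in Theorem~\ref{thm:upper} is also not optimized, and we do not decide whether $1/4$ holds on all two-generating manifolds.

Theorem~\ref{thm:lower} holds in every step, but Theorem~\ref{thm:upper} uses weak fatness to exclude a vanishing Legendre form. Does a logarithmic upper bound hold on every Carnot group? Is H\"older stability on a Carnot group equivalent to the measure contraction property?

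\end{document}
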